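\documentclass[pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\hil}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\ux}{{\underline x}}

\begin{document}

\title{The polynomial prefactor in the strong converse for classical-quantum channel coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mosonyi and Ogawa found the exponent with which the optimal success probability of a
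classical-quantum channel decays above the Holevo capacity. We determine this probability up to a
constant factor. If $\alpha$ is the optimal R\'enyi order, then the exponential is multiplied by
$n^{-1/(2\alpha)}$, $n^{-1/2}$ or $n^{-1+1/(2\alpha)}$, according to a commutation property and a
singularity property of the tilted output states. If the optimal order is infinite, the prefactor
is of constant order. For finite $\alpha$ we use a regularity condition, which holds at all rates
for channels with invertible outputs, with pure outputs, or with two inputs. Without it, our bounds
differ by at most a factor of order $n^{(\alpha-1)/(2\alpha)}$. The proof includes a one-shot coding
theorem that attains the meta-converse within the universal factor $(1-e^{-2})/2$.
\end{abstract}

\maketitle

\section{Introduction}

A noisy channel cannot carry information reliably at a rate above its capacity, and a basic task of
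information theory is to say how badly an attempt to do so must fail. For a memoryless
classical-quantum channel $W$, the threshold is the Holevo capacity $\chi(W)$ \cite{H,SW}. Let
$p_n(R)$ be the best average probability of correct decoding when $\lceil e^{nR}\rceil$ messages are
sent in $n$ channel uses. Winter \cite{W} and Ogawa and Nagaoka \cite{ON} proved that $p_n(R)\to0$
for $R>\chi(W)$. The exponential rate of this decay was found for classical channels by Arimoto
\cite{A} and by Dueck and K\"orner \cite{DK}. For classical-quantum channels it was found by Mosonyi
and Ogawa \cite{MO}, who showed that
\begin{align}\label{MO}
p_n(R)=e^{-n\,sc(R)+o(n)},\qquad
sc(R):=\sup_{\alpha>1}\frac{\alpha-1}{\alpha}\left\{R-\chi^*_\alpha(W)\right\}.
\end{align}
Here $\chi^*_\alpha$ is the capacity built from the sandwiched R\'enyi divergence \cite{MDSFT,WWY}.
Analogous exponents have since been obtained for constant composition codes \cite{MO2}, for
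entanglement-assisted codes \cite{LY,OB} and, in regularized form, for general quantum channels
\cite{CT}.

Such results leave the sub-exponential factor open. For classical channels, Cheng and Nakibo\u glu
\cite{CN} proved a converse for constant composition codes with the prefactor $n^{-1/(2\alpha)}$,
where $\alpha$ is the optimal order. Altu\u g and Wagner \cite{AW} had shown that refinements below
and at the capacity depend on whether the channel is \emph{singular}. In quantum hypothesis testing,
sharp asymptotics are now available in the direct domain \cite{CL} and at fixed error
\cite{CL,third}. The logarithmic term of classical-quantum coding at fixed error is studied in
\cite{JSCC}, where singularity is extended to quantum outputs. To our knowledge, the order of the
prefactor in \eqref{MO} has not been determined for channels with non-commuting outputs.

In this paper we determine it. Suppose that the supremum in \eqref{MO} is attained at a finite
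$\alpha$, and let $\sigma$ be a R\'enyi center of that order. Under a regularity condition we prove
that
\begin{align}\label{intro}
p_n(R)=\Theta\left(n^{-\kappa}e^{-n\,sc(R)}\right),
\end{align}
where $\kappa$ depends on the tilted output states of the optimal input letters as follows:
\begin{center}
\begin{tabular}{l|cc}
 & \ non-singular\ \ & singular\\ \hline
commuting with $\sigma$ & $1/(2\alpha)$ & $1/2$\\
not commuting with $\sigma$\ \ & $1/2$ & $1-1/(2\alpha)$
\end{tabular}
\end{center}
The second row has no classical counterpart: non-commutativity costs a factor
$n^{-(\alpha-1)/(2\alpha)}$. If the supremum is not attained, then \eqref{intro} holds with
$\kappa=0$, with no further condition. As in \cite{MO}, the input alphabet and the codes are
arbitrary. Regularity holds at every rate for channels with invertible outputs, which form an open
dense set for each finite alphabet, and also for pure-state and for binary-input channels. When it
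fails, we obtain upper and lower bounds whose powers of $n$ are neighbouring entries of the table.

The proof in \cite{MO} uses pinching, which loses polynomial factors, so other tools are needed. The
first is a calculus for smooth functions of the likelihood ratio of two states. We write these as
Fourier integrals whose integrands factorize over the channel uses. Complex interpolation then shows
that certain Schatten norms of such functions decay as a power of $n$ when the states do not commute,
and this estimate enters both directions of the proof. The second tool is a sequential decoder that
turns a family of tests into a code and loses only a universal constant factor.

Section \ref{sec:pre} collects the preliminaries. Section \ref{sec:lr} develops the calculus and
applies it to binary tests. Section \ref{sec:tilt} treats tilted channels and optimal input
distributions. The main result, Theorem \ref{thm:main}, is stated and proved in Section
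\ref{sec:main}. Section \ref{sec:app} evaluates it for several classes of channels and gives the
corresponding statement for state discrimination.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and basic lemmas}

All Hilbert spaces are finite-dimensional. We write $\|\cdot\|_p$ for the Schatten norms, with
$1/0:=\infty$. Real and complex powers of a positive semidefinite operator $\tau$ are taken on its
support, so that $\tau^0$ is the support projection. Spectral projections are written as
$\{A\le\lambda\}$. A \emph{test} is an operator $0\le T\le I$.

We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for all large $n$, and $a_n\asymp b_n$ if also
$b_n\lesssim a_n$. Constants may depend on the channel, the rate and fixed auxiliary choices. They
never depend on $n$, on the code or test under consideration, or on the threshold $r$ introduced
below. For a Schwartz function $h$ we define $\hat h$ by $h(y)=\int\hat h(u)e^{\ii uy}\,du$, and
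$\|\hat h\|_1$ is its $L^1$-norm.

\begin{lemma}\label{lem:holder}
For a positive definite $\omega$, a test $T$, an operator $X$ and $t\in(0,1]$,
\[
\|T^{1/2}X\|_2^2\le(\Tr\omega T)^t\,\|\omega^{-t/2}X\|_{2/(1-t)}^2 .
\]
\end{lemma}
\begin{proof}
Apply H\"older's inequality to $(T^{1/2}\omega^{t/2})(\omega^{-t/2}X)$. By the
Araki--Lieb--Thirring inequality,
$\Tr(T^{1/2}\omega^tT^{1/2})^{1/t}\le\Tr\omega T^{1/t}\le\Tr\omega T$.
\end{proof}

\begin{lemma}\label{lem:BE}
Let $Y$ be a sum of $n$ independent real random variables with uniformly bounded third absolute
moments, and let $\Var Y\gtrsim n$.

(i) If $f$ is bounded and decays exponentially at $\pm\infty$, then
$\sup_r\Ex|f(Y-r)|\lesssim n^{-1/2}$.

(ii) There is an $\ell>0$ such that $\Pr(|Y-r|\le\ell)\gtrsim n^{-1/2}$ whenever
$|r-\Ex Y|\le\sqrt n$.
\end{lemma}
\begin{proof}
By the Berry--Esseen theorem, the probability of any interval is within $Cn^{-1/2}$ of its Gaussian
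value, and $\Var Y\asymp n$. So every unit interval has probability $\lesssim n^{-1/2}$, which gives
(i). In (ii) the Gaussian value is at least $c\ell n^{-1/2}$ for $\ell\le\sqrt n$, with $c>0$
independent of $\ell$. Take $\ell=2C/c$.
\end{proof}

We also need two elementary estimates. For a finitely supported probability distribution $\pi$ on
$\bR$, a Schwartz function $f$, a frequency $\xi_0\ne0$ and $N\ge0$,
\begin{gather}
\sum_\xi\pi(\xi)\cos(\xi w)\le e^{-\pi(\xi_0)(1-\cos\xi_0w)},\qquad w\in\bR,\label{cos1}\\
\sup_{v\in\bR}\int|f(u)|\,e^{-N(1-\cos\xi_0(u-v))}\,du\le C_{f,\xi_0}(1+N)^{-1/2}.\label{cos2}
\end{gather}
The first follows from $1-y\le e^{-y}$. For the second, the integral of the exponential over one
period is $O((1+N)^{-1/2})$, and the suprema of $|f|$ over consecutive periods are summable.

\subsection{Classical-quantum channels and R\'enyi capacities}

A channel $W$ assigns to each $x$ in a set $\X$ a state $W_x$ on a Hilbert space $\hil$ of dimension
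$d$. For $\ux\in\X^n$ we put $W_\ux:=W_{x_1}\otimes\dots\otimes W_{x_n}$. A code of size $M$ consists
of codewords $\ux_1,\dots,\ux_M$ and a POVM $D_1,\dots,D_M$. Its success probability is
$M^{-1}\sum_k\Tr W_{\ux_k}D_k$.

Throughout, $s\in(0,1)$ and $\alpha=1/(1-s)$. The sandwiched R\'enyi divergence $D^*_\alpha$ and the
R\'enyi capacity $\chi^*_\alpha$ are given by
\begin{align}\label{phi}
\phi_x(s,\sigma):=sD^*_\alpha(W_x\|\sigma)=\log\|\sigma^{-s/2}W_x\sigma^{-s/2}\|_\alpha,\qquad
\phi(s):=s\chi^*_\alpha(W)=\min_\sigma\sup_x\phi_x(s,\sigma),
\end{align}
where $\sigma$ ranges over states, and $\phi_x(s,\sigma):=+\infty$ unless $W_x^0\le\sigma^0$. A
minimizer is called a \emph{center} for $s$. We take from \cite[Section IV]{MO} that centers exist,
that $\chi_\alpha^*(W)$ increases with $\alpha$, and that it tends to $\chi(W)$ as
$\alpha\searrow1$. In particular $sc(R)=\sup_{s}\{sR-\phi(s)\}$ is positive for $R>\chi(W)$. The
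limit at $\alpha=\infty$ is denoted by $\chi^*_\infty(W)$, and it is at most $\log d$.

The R\'enyi capacities and the optimal success probabilities depend only on the closure of the set
of output states. They do not change when $\hil$ is cut down to the span of the supports of these
states. \emph{We therefore assume that $\X$ is a compact metric space, that $W$ is continuous, and
that some convex combination $\overline W$ of the outputs is invertible.} A center for $s$ satisfies
$\overline W\le e^{\phi(s)}\sigma^s\le d\,\sigma^s$. Hence, for each $s_0>0$, the centers for
$s\ge s_0$ lie in a compact set of invertible states. It follows that $\phi$ is continuous on
$(0,1)$.

Lemma \ref{lem:holder} with $X=W_{\ux_k}^{1/2}$, together with the concavity of $y\mapsto y^s$, gives
the usual converse bound \cite{N,WWY,MO} in the following form. For any code, any set $\mathcal K$ of
messages, any $s$ and any invertible state $\sigma$,
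\begin{align}\label{arimoto}
\frac1M\sum_{k\in\mathcal K}\Tr W_{\ux_k}D_k\le
M^{-s}\max_{k\in\mathcal K}\,\exp\sum_{i=1}^n\phi_{x_{k,i}}(s,\sigma).
\end{align}

\section{Functions of the likelihood ratio}\label{sec:lr}

\subsection{Definitions and basic properties}

Let $\tau=\sum_{a>0}aE_a$ and $\sigma=\sum_bbF_b$ be the spectral decompositions of two states, with
$\sigma$ invertible. For a threshold $r\in\bR$ and a function $h$ on $\bR$, define
\[
K[h]:=\sum_{a,b}h\big(\log(a/b)-r\big)F_bE_a,\qquad h_\theta(y):=e^{-\theta y}h(y),\quad\theta\in\bR.
\]
Following Nussbaum and Szko\l a \cite{NS}, let $\Lambda$ be the random variable $\log(a/b)$, where
$(a,b)$ has probability $a\Tr E_aF_b$. Its mean is the relative entropy $D(\tau\|\sigma)$. Its second
moment $\Tr\tau(\log\tau-\log\sigma)^2$ is continuous in $\tau$, and its third absolute moment is
bounded uniformly in $\tau$. The operators $F_bE_a$ are orthogonal in the Hilbert--Schmidt inner
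product, and the definitions give
\begin{gather}
\sigma^\theta K[h]=e^{-\theta r}K[h_\theta]\tau^\theta,\label{shift}\\
\Tr\tau K[h]=\Ex\,h(\Lambda-r),\qquad\|K[h]\tau^{1/2}\|_2^2=\Ex|h(\Lambda-r)|^2.\label{moments}
\end{gather}
If $h$ is a Schwartz function, then
\begin{align}\label{fourier}
K[h]=\int\hat h(u)e^{-\ii ur}\sigma^{-\ii u}\tau^{\ii u}\,du,\qquad\text{and so}\qquad
\|K[h]\|_\infty\le\|\hat h\|_1.
\end{align}
Averages over imaginary powers, combined with interpolation, also serve as an alternative to pinching
in \cite{SBT}. We measure non-commutativity by
\[
\nu(\tau):=\sum_{b\ne b'}\|F_b\tau^{1/2}F_{b'}\|_2^2 .
\]
This is continuous in $\tau$ and vanishes if and only if $\tau$ commutes with $\sigma$.

For the rest of this section $\sigma$ is a fixed invertible state, and $\tau_1,\dots,\tau_n$ are
states on the same space. We form $K$ and $\Lambda$ from the pair
$\tau:=\tau_1\otimes\dots\otimes\tau_n$ and $\sigma_n:=\sigma^{\otimes n}$. Then $\Lambda$ is a sum
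of independent variables, one for each pair $(\tau_i,\sigma)$.

\begin{lemma}\label{lem:key}
Let $h$ be a Schwartz function and $\gamma\in[0,1/4]$. For $J\subseteq[n]:=\{1,\dots,n\}$ put
$\eta_J:=\big(1+\gamma\sum_{i\in J}\nu(\tau_i)\big)^{-1/2}$. Then
\begin{align}\label{key1}
\|\tau^\gamma K[h]\tau^\gamma\|_{1/(2\gamma)}\le C\eta_{[n]},\qquad
\|K[h]\tau^\gamma\|_{1/\gamma}^2\le C\eta_{[n]}.
\end{align}
Moreover, let $\ep\in\bR$, and let $H$ be positive definite, commute with $\sigma$, and satisfy
$H^\ep\tau_i^{-\ep}=\tau_i^0$ for $i\in J$. Then
\begin{align}\label{key2}
\|(H^\ep)^{\otimes n}K[h]\tau^{\gamma-\ep}\|_{1/\gamma}^2\le
C\eta_J\prod_{i\notin J}\|H^\ep\tau_i^{-\ep}\|_\infty^2 .
\end{align}
The constant $C$ depends only on $h$ and $\sigma$.
\end{lemma}
\begin{proof}
Put $m_i(w):=\|\tau_i^\gamma\sigma^{\ii w}\tau_i^\gamma\|_{1/(2\gamma)}$, which is at most $1$. The
three-lines theorem for Schatten norms \cite{Beigi} says that a bounded holomorphic operator function
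$G$ on the strip $0\le\operatorname{Re}z\le1$ satisfies
\[
\|G(\theta)\|_{2/\theta}\le\sup_y\|G(\ii y)\|_\infty^{1-\theta}\,\sup_y\|G(1+\ii y)\|_2^\theta,
\qquad\theta\in[0,1].
\]
With $G(z)=\tau_i^{z/4}\sigma^{\ii w}\tau_i^{z/4}$ and $\theta=4\gamma$ we obtain
\[
m_i(w)\le\|\tau_i^{1/4}\sigma^{\ii w}\tau_i^{1/4}\|_2^{4\gamma}
=\Big(\sum_{b,b'}\|F_b\tau_i^{1/2}F_{b'}\|_2^2\cos\big(w\log(b/b')\big)\Big)^{2\gamma}.
\]
The coefficients in this sum add up to $1$. Let $N:=\sum_{i\in J}\nu(\tau_i)$. If $N>0$, some pair
$b\ne b'$ contributes at least $N/d^2$ to $N$, where $d$ is the dimension. With
$\xi_0:=\log(b/b')$, \eqref{cos1} gives
$\prod_{i\in J}m_i(w)\le\exp(-2\gamma d^{-2}N(1-\cos\xi_0w))$. Only finitely many $\xi_0$ can occur,
so \eqref{cos2} yields
\begin{align}\label{key3}
\sup_v\int|\hat h(u)|\prod_{i\in J}m_i(u-v)\,du\le C\eta_J ,
\end{align}
and this is trivial for $N=0$. Schatten norms are multiplicative on tensor products, and each $m_i$
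is even. Hence \eqref{fourier} and \eqref{key3} prove the first bound in \eqref{key1}.

Next, we use $\|X\|_{1/\gamma}^2=\|X^*X\|_{1/(2\gamma)}$ and insert \eqref{fourier} twice. The left
side of \eqref{key2} is then at most
\[
\iint|\hat h(u)||\hat h(v)|\prod_{i=1}^n
\big\|\tau_i^{\gamma-\ep}H^\ep\sigma^{\ii(u-v)}H^\ep\tau_i^{\gamma-\ep}\big\|_{1/(2\gamma)}\,du\,dv .
\]
The $i$-th factor equals $m_i(u-v)$ for $i\in J$. For $i\notin J$ it is at most
$\|H^\ep\tau_i^{-\ep}\|_\infty^2$, by H\"older's inequality. Now \eqref{key3} gives \eqref{key2}. The
second bound in \eqref{key1} is the case $\ep=0$, $J=[n]$.
\end{proof}

\subsection{Bounds for binary tests}

Fix $s\in(0,1)$ and $q\in\{0,1\}$, and let
\[
V:=\sigma_n^{s/2}\tau^{(1-s)/2},\qquad\rho:=VV^*=\sigma_n^{s/2}\tau^{1-s}\sigma_n^{s/2}.
\]
Let $\vartheta:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
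\begin{align}\label{param}
t:=\begin{cases}1,&q=0,\\(1+s)/2,&q=1,\end{cases}\qquad
\gamma:=\frac{1-t}2,\qquad f(y):=(1-\vartheta(y))e^{(t-s)y/2}.
\end{align}
Then $\gamma\in[0,1/4]$, and $f_\theta$ is a Schwartz function for every $\theta<(t-s)/2$.

\begin{prop}\label{prop:upper}
Assume that $\Var\Lambda\gtrsim n$. For every test $T$, positive definite $\omega$ and $r\in\bR$,
\begin{align}\label{split}
\Tr\rho T\lesssim e^{-sr}\Big\{n^{-1/2}+(e^r\Tr\omega T)^t\,
\big\|\omega^{-t/2}\sigma_n^{t/2}K[f]\tau^\gamma\big\|_{1/\gamma}^2\Big\}.
\end{align}
If also $\sum_i\nu(\tau_i)\gtrsim qn$, then for every test $T$,
\begin{align}\label{upper}
\Tr\rho T\lesssim n^{-1/2}\big(n^{(1-q)/2}\Tr\sigma_nT\big)^s .
\end{align}
\end{prop}
\begin{proof}
By definition $V=e^{-sr/2}K[y\mapsto e^{-sy/2}]\tau^{1/2}$, and
$e^{-sy/2}=\vartheta_{s/2}(y)+f_{t/2}(y)$. Using \eqref{shift}, we get $V=V_0+V_1$ with
\[
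V_0=e^{-sr/2}K[\vartheta_{s/2}]\tau^{1/2},\qquad V_1=e^{(t-s)r/2}\sigma_n^{t/2}K[f]\tau^\gamma .
\]
Hence $\Tr\rho T\le2\|V_0\|_2^2+2\|T^{1/2}V_1\|_2^2$. By \eqref{moments} and Lemma \ref{lem:BE}(i),
$\|V_0\|_2^2\lesssim e^{-sr}n^{-1/2}$. Lemma \ref{lem:holder} bounds the second term, which proves
\eqref{split}.

For \eqref{upper}, assume $T\ne0$ and take $\omega=\sigma_n$. By \eqref{key1} the squared norm in
\eqref{split} is $\lesssim n^{-q/2}$. With $e^{-r}=n^{(1-q)/2}\Tr\sigma_nT$, both terms in the braces
are $\lesssim n^{-1/2}$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\tau_1=\dots=\tau_n$ be a fixed state with $\Var\Lambda>0$. Let $q=0$ if it commutes with
$\sigma$, and $q=1$ otherwise. There is a smooth, compactly supported $h$ with the following
property. Whenever $|r-nD(\tau_1\|\sigma)|\le\sqrt n$, there is a test $T$ that is a function of
$A:=K[h]K[h]^*$ and satisfies
\[
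T\le Cn^{q/2}A,\qquad\Tr\rho T\gtrsim e^{-sr}n^{-1/2}.
\]
\end{prop}
\begin{proof}
Take $h\ge0$ with $h_{s/2}\ge1$ on $[-\ell,\ell]$, where $\ell$ is given by Lemma \ref{lem:BE}(ii).
By \eqref{shift},
\[
V^*K[h]=e^{-sr/2}X,\qquad X:=\tau^{(1-s)/2}K[h_{s/2}]\tau^{s/2}.
\]
Therefore $\Tr\rho A=e^{-sr}\|X\|_2^2$ and $\Tr\rho A^2=e^{-sr}\|XK[h]^*\|_2^2$.

If $q=0$, then $X=K[h_{s/2}]\tau^{1/2}$, and $\|X\|_2^2\gtrsim n^{-1/2}$ by \eqref{moments}. We take
$T:=A/\|\hat h\|_1^2$.

Let $q=1$. The Cauchy--Schwarz inequality and \eqref{moments} give
$\|X\|_2\ge\Tr\tau^{1/2}X=\Ex\,h_{s/2}(\Lambda-r)\gtrsim n^{-1/2}$. With
$\beta:=\min\{s/4,(1-s)/2\}$ we can write
\[
XK[h]^*=\tau^{(1-s)/2-\beta}\,\big(\tau^\beta K[h_{s/2}]\tau^\beta\big)\,\tau^{s/2-2\beta}\,
\big(K[h]\tau^\beta\big)^* .
\]
The powers of $\tau$ are non-negative and add up to $1/2$, and $\|\tau^\theta\|_{1/\theta}=1$. So
H\"older's inequality and both bounds in \eqref{key1} give
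$\|XK[h]^*\|_2\lesssim n^{-1/2}n^{-1/4}$. Thus
\[
\Tr\rho A\gtrsim e^{-sr}n^{-1},\qquad\Tr\rho A^2\lesssim e^{-sr}n^{-3/2}.
\]
The test $T:=\lambda^{-1}A\{A\le\lambda\}$ satisfies $A/\lambda\ge T\ge A/\lambda-A^2/\lambda^2$. It
has the required properties if $\lambda$ is a large enough constant multiple of $n^{-1/2}$.
\end{proof}

\section{Tilted channels}\label{sec:tilt}

\subsection{Optimal input distributions}

Given $s\in(0,1)$ and a center $\sigma$ for $s$, define the \emph{tilted states} $\tau_x$ and the
\emph{deficits} $\Delta_x$ by
\[
B_x:=\sigma^{-s/2}W_x\sigma^{-s/2},\qquad\tau_x:=B_x^\alpha/\Tr B_x^\alpha,\qquad
\Delta_x:=\phi(s)-\phi_x(s,\sigma)\ge0 .
\]
They are continuous in $x$, and
\begin{align}\label{untilt}
W_x=e^{\phi(s)-\Delta_x}\,\sigma^{s/2}\tau_x^{1-s}\sigma^{s/2}.
\end{align}
Note that $\tau_x$ commutes with $\sigma$ if and only if $W_x$ does. We write $\Lambda_x$ for the
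variable $\Lambda$ of the pair $(\tau_x,\sigma)$.

\begin{definition}
A finitely supported distribution $P$ on $\X$ is \emph{$R$-optimal} for $(s,\sigma)$ if
\[
\sum_xP(x)\Delta_x=0,\qquad\sum_xP(x)\tau_x=\sigma,\qquad\sum_xP(x)D(\tau_x\|\sigma)=R .
\]
\end{definition}

The middle condition is the fixed-point equation for weighted R\'enyi centers; see \cite{MO2}, and
\cite{CN} for the classical case. The last two conditions say that $P$ averages to zero the vectors
\[
v_x:=\big(R-D(\tau_x\|\sigma),\ \tau_x-\sigma\big).
\]
These belong to the Euclidean space of pairs $z=(u,Y)$ with $u\in\bR$ and $Y$ self-adjoint.

\begin{lemma}\label{lem:exp}
Let $\sigma_Y$ be the state proportional to $(\sigma^{s/2}e^Y\sigma^{s/2})^{1/s}$. As
$z=(u,Y)\to0$, we have, uniformly in $x$,
\begin{align}\label{exp}
(s+u)R-\phi_x(s+u,\sigma_Y)=sR-\phi(s)+\Delta_x+\langle z,v_x\rangle+o(|z|).
\end{align}
\end{lemma}
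\begin{proof}
The map $(B,p)\mapsto\Tr|B|^p$ is continuously differentiable for self-adjoint $B$ and $p>1$. So the
derivative of the left side in $z$ is jointly continuous in $(z,x)$. As $\X$ is compact, it is enough
to compute this derivative at $z=0$. We have
\begin{align*}
\phi_x(s,\sigma_Y)&=\log\|e^{-Y/2}B_xe^{-Y/2}\|_\alpha+\log\|\sigma^{s/2}e^Y\sigma^{s/2}\|_{1/s},\\
\phi_x(s+u,\sigma)&=(1-s-u)\log\Tr\big(\sigma^{-u/2}B_x\sigma^{-u/2}\big)^{1/(1-s-u)}.
\end{align*}
The linear part of the first line is $-\Tr\tau_xY+\Tr\sigma Y$. The derivative of the second at
$u=0$ is $-\log\Tr B_x^\alpha+\alpha\Tr\tau_x\log B_x-\Tr\tau_x\log\sigma=D(\tau_x\|\sigma)$.
\end{proof}

\begin{lemma}\label{lem:opt}
(i) Let $\psi$ be differentiable on $(0,1)$, let $s$ maximize $\psi-\phi$, and let $\sigma$ be a
center for $s$. Then there is a $\psi'(s)$-optimal distribution supported on at most $d^2+2$ points.

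(ii) If $R>\chi(W)$ and $P$ is $R$-optimal, then $\sum_xP(x)\Var\Lambda_x>0$.
\end{lemma}
\begin{proof}
(i) Put $R=\psi'(s)$. By Carath\'eodory's theorem, it suffices to show that $0$ lies in the convex
hull of the compact set $\{v_x:\Delta_x=0\}$. Suppose that it does not. By separation and
compactness, there are $z=(u,Y)$ and $\delta>0$ such that $\langle z,v_x\rangle\ge1$ whenever
$\Delta_x\le\delta$. For small $\eta>0$ we then have $\Delta_x+\eta\langle z,v_x\rangle\ge\eta$ for
all $x$. By \eqref{exp}, $(\psi-\phi)(s+\eta u)\ge(\psi-\phi)(s)+\eta-o(\eta)$, which contradicts
maximality.

(ii) If $\Var\Lambda_x=0$, then $a/b$ takes a single value on the pairs with $F_bE_a\ne0$. Hence
$\sigma^{s/2}\tau_x^{(1-s)/2}$ is proportional to $\tau_x^{1/2}$, and $W_x=\tau_x$ by
\eqref{untilt}. If this held on all of $\supp P$, then $\sigma=\sum_xP(x)W_x$ and
$R=\sum_xP(x)D(W_x\|\sigma)\le\chi(W)$.
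\end{proof}

\subsection{Singular families of states}

\begin{definition}
A family of states $(\tau_x)$ is \emph{singular} if $\tau_x\tau_y^0=\tau_x^0\tau_y$ for all $x,y$.
\end{definition}

In terms of the spectral decompositions $\tau_x=\sum_{a>0}aE^x_a$, this says that
$E^x_aE^y_{a'}=0$ whenever $a\ne a'$. For commuting states it is the notion of \cite{AW}. It is
essentially the definition of \cite{JSCC}, which is phrased through an operator like the $H$ below.
We apply it to the tilted states rather than to the channel outputs.

\begin{lemma}\label{lem:H}
Let $R>\chi(W)$, let $\A\subseteq\X$ contain the support of an $R$-optimal $P$, and let
$(\tau_x)_{x\in\A}$ be singular. Then there is a positive definite $H$ that commutes with $\sigma$,
is not proportional to $\sigma$, and satisfies $H^\ep\tau_x^{-\ep}=\tau_x^0$ for all $x\in\A$ and
$\ep\in\bR$.
\end{lemma}
\begin{proof}
Let $\hil_a$ be the span of the ranges of the $E_a^x$, $x\in\A$. These subspaces are mutually
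orthogonal. They span $\hil$, because $\sigma=\sum_xP(x)\tau_x$ is invertible. Let $H$ act as
multiplication by $a$ on $\hil_a$. Then $HE^x_a=aE^x_a$. This gives the stated identity, and shows
that $H$ commutes with each $\tau_x$, $x\in\A$, hence with $\sigma$. If $H$ were proportional to
$\sigma$, then every $\Lambda_x$ with $x\in\A$ would be constant, contrary to Lemma
\ref{lem:opt}(ii).
\end{proof}

\begin{lemma}\label{lem:S}
Let $(\tau_x)$ be any finite family of states, and let $P$ be a distribution with full support such
that $\sigma:=\sum_xP(x)\tau_x$ is invertible. Let $h$ be smooth and compactly supported. Let
$K_\ux$ be the operator $K[h]$ of the pair $(\tau_\ux,\sigma_n)$, and put
$S:=\Ex\,K_\ux K_\ux^*$, where $\ux\sim P^{\otimes n}$.

(i) We have $S\le e^{-r}\|\widehat{h_{1/2}}\|_1^2\,I$.

(ii) If the family is not singular, then $\Tr\sigma_nS^2\lesssim e^{-2r}/n$.
\end{lemma}
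\begin{proof}
By \eqref{shift} and \eqref{fourier}, for every $\theta$,
\begin{align}\label{Ktheta}
K_\ux=e^{-\theta r}\int\widehat{h_\theta}(u)e^{-\ii ur}\sigma_n^{-\theta-\ii u}\tau_\ux^{\theta+\ii u}\,du .
\end{align}
(i) Since $\Ex\,\tau_\ux=\sigma_n$, every unit vector $\zeta$ satisfies
$\Ex\|\tau_\ux^{1/2-\ii u}\sigma_n^{-1/2+\ii u}\zeta\|^2=1$. Minkowski's inequality and
\eqref{Ktheta} with $\theta=1/2$ give
$(\Ex\|K_\ux^*\zeta\|^2)^{1/2}\le e^{-r/2}\|\widehat{h_{1/2}}\|_1$.

(ii) In $S\sigma_n^{1/2}=\Ex\,K_\ux K_\ux^*\sigma_n^{1/2}$, use \eqref{Ktheta} with $\theta=1/4$ for
the first factor and with $\theta=3/4$ for the second. This gives
\begin{align}\label{S2}
\|S\sigma_n^{1/2}\|_2\le e^{-r}\iint|\widehat{h_{1/4}}(u)||\widehat{h_{3/4}}(v)|\,\|Z(u-v)\|_2^n\,du\,dv,
\end{align}
where $Z(w):=\sum_xP(x)\sigma^{-1/4}\tau_x^{1+\ii w}\sigma^{-1/4}$. Put
$\Gamma_a:=a\sum_xP(x)E^x_a$, so that $\sum_a\Gamma_a=\sigma$. Then
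\[
\|Z(w)\|_2^2=\sum_{a,a'}\pi(a,a')\cos\big(w\log(a/a')\big),\qquad
\pi(a,a'):=\|\Gamma_a^{1/2}\sigma^{-1/2}\Gamma_{a'}^{1/2}\|_2^2,
\]
and $\pi$ is a probability distribution.

Suppose that $\pi(a,a')=0$ for all $a\ne a'$, so that $\Gamma_a\sigma^{-1/2}\Gamma_{a'}=0$. Summing
over $a'$ shows that $\Gamma_a\sigma^{1/2}=\Gamma_a\sigma^{-1/2}\Gamma_a$ is self-adjoint. So
$\Gamma_a$ commutes with $\sigma$, and therefore $\Gamma_a\Gamma_{a'}=0$ for $a\ne a'$. This means
that the family is singular, contrary to the assumption. Hence $\pi(a,a')>0$ for some $a\ne a'$, and
\eqref{cos1}--\eqref{cos2} bound \eqref{S2} by $Ce^{-r}n^{-1/2}$.
\end{proof}

\section{The prefactor for classical-quantum channels}\label{sec:main}

\subsection{The optimal success probability above capacity}

Let $R>\chi(W)$, and let $p_n(R)$ be the supremum of the success probability over all codes of length
$n$ and size $M=\lceil e^{nR}\rceil$.

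If $sR-\phi(s)$ attains its supremum on $(0,1)$, we fix any maximizer $s$ and any center $\sigma$ for
$s$. By Lemma \ref{lem:opt}, $R$-optimal distributions exist. We define four indices with values in
$\{0,1\}$, the first two for each $R$-optimal $P$:
\begin{itemize}
\item $q(P)=1$ if and only if some $W_x$ with $x\in\supp P$ does not commute with $\sigma$;
\item $g(P)=1$ if and only if $(\tau_x)_{x\in\supp P}$ is singular;
\item $q_*=1$ if and only if $q(P)=1$ for every $R$-optimal $P$;
\item $g_*=1$ if and only if $(\tau_x)_{x:\,\Delta_x\le\delta_0}$ is singular for some $\delta_0>0$.
\end{itemize}
For finite $\X$, the last condition concerns only the letters with $\Delta_x=0$. Clearly
$q_*\le q(P)$ and $g_*\le g(P)$. We call $R$ \emph{regular} if both are equalities for some
$R$-optimal $P$. Finally, let
\[
\kappa(q,g):=\frac{1+s(q+g-1)}2 .
\]
Since $s=1-1/\alpha$, these are the four entries of the table in the Introduction.

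\begin{theorem}\label{thm:main}
Let $W$ be a classical-quantum channel and $R>\chi(W)$.

(a) If the supremum in \eqref{MO} is attained, then for every $R$-optimal $P$,
\begin{align}\label{main}
n^{-\kappa(q(P),g(P))}e^{-n\,sc(R)}\lesssim p_n(R)\lesssim n^{-\kappa(q_*,g_*)}e^{-n\,sc(R)}.
\end{align}
In particular, $p_n(R)\asymp n^{-\kappa(q_*,g_*)}e^{-n\,sc(R)}$ if $R$ is regular.

(b) If the supremum is not attained, then $sc(R)=R-\chi^*_\infty(W)$ and
$p_n(R)\asymp e^{-n\,sc(R)}$.
\end{theorem}

We prove the upper bound in (a) in Section \ref{sec:conv}, the lower bound in Sections
\ref{sec:round} and \ref{sec:ach}, and part (b) in Section \ref{sec:inf}.

\begin{rem}
Since $sc(R)>0$, case (a) includes all rates in $(\chi(W),\chi^*_\infty(W)]$. A rate that is not
regular has $g_*=0$, while every $R$-optimal $P$ with $q(P)=q_*$ has $g(P)=1$. For such a $P$ the two
sides of \eqref{main} differ by the factor $n^{s/2}$, and we do not determine the exact order in this
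case.
\end{rem}

\subsection{Upper bound on the success probability}\label{sec:conv}

In this subsection $q:=q_*$, and $t,\gamma,f$ are as in \eqref{param}. Fix a code of size $M$. A bar
denotes the average of a function on $\X$ along a codeword. Fix an orthonormal basis $(e_l)$ of the
space of pairs $z$. We call a codeword \emph{$\delta$-balanced} if $\overline\Delta\le\delta$ and
$|\langle e_l,\overline v\rangle|\le\delta$ for all $l$.

\emph{Step 1: unbalanced codewords.} Given $\delta>0$, choose $\eta\in(0,1)$ such that the remainder
in \eqref{exp} is at most $\eta\delta/2$ in absolute value for $|z|=\eta$. If a codeword is not
$\delta$-balanced, then one of the finitely many points $z=(u,Y)\in\{0\}\cup\{\pm\eta e_l\}_l$
satisfies
\[
(s+u)R-\frac1n\sum_i\phi_{x_i}(s+u,\sigma_Y)\ge sc(R)+\eta\delta/2 .
\]
Group these codewords according to $z$, and apply \eqref{arimoto} to each group with
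$(s+u,\sigma_Y)$. Their total contribution to the success probability is
$\lesssim e^{-n(sc(R)+\eta\delta/2)}$, which is negligible.

\emph{Step 2: balanced codewords.} The convex hull of the points
$(\Delta_x,v_x,\Var\Lambda_x,\nu(\tau_x))$, $x\in\X$, is compact. Any of its points whose first two
components vanish comes from an $R$-optimal distribution. At such a point the third component is
positive by Lemma \ref{lem:opt}(ii), and so is the fourth if $q=1$. By compactness there is a $c>0$
such that, for all small enough $\delta$, every $\delta$-balanced codeword satisfies
\begin{align}\label{balanced}
\sum_i\Var\Lambda_{x_i}\ge2cn,\qquad\sum_i\nu(\tau_{x_i})\ge2qcn .
\end{align}
By \eqref{untilt} and \eqref{upper}, a balanced codeword $\ux_k$ then has
\[
\Tr W_{\ux_k}D_k\lesssim e^{n\phi(s)}n^{-\kappa(q,0)}(\Tr\sigma_nD_k)^s .
\]
By concavity, $M^{-1}\sum_k(\Tr\sigma_nD_k)^s\le M^{-s}$. This proves the upper bound when $g_*=0$.

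\emph{Step 3: the singular case.} Let $g_*=1$ and $\A:=\{x:\Delta_x\le\delta_0\}$, and take $H$ from
Lemma \ref{lem:H}. For a balanced codeword $\ux$, put $J:=\{i:x_i\in\A\}$ and $j:=n-|J|$. Then
$j\le n\delta/\delta_0$. The terms in \eqref{balanced} are bounded, so we can fix $\delta$ so small
that the sums over $J$ alone are at least $cn$ and $qcn$. Define
\[
\tau_i:=\tau_{x_i}\quad(i\in J),\qquad
\tau_i:=e^{-\delta_0/2}\tau_{x_i}+(1-e^{-\delta_0/2})I/d\quad(i\notin J),
\]
and form $\tau$, $\rho$ and $K$ as in Section \ref{sec:lr}. For $i\notin J$ we have
$\tau_{x_i}^{1-s}\le e^{\delta_0/2}\tau_i^{1-s}$ and $\Delta_{x_i}>\delta_0$. Hence
\begin{align}\label{dom}
W_\ux\le e^{n\phi(s)-j\delta_0/2}\rho .
\end{align}
The $\tau_i$ with $i\notin J$ are uniformly invertible. So we can fix $\ep\in(0,(t-s)/2)$,
independently of $n$ and of the codeword, such that
$\|H^{\pm\ep}\tau_i^{\mp\ep}\|_\infty^2\le e^{\delta_0/2}$ for $i\notin J$.

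We now replace $\sigma_n$ by a smaller reference operator, which is the same for all codewords. Let
\[
e^r:=Mn^{q/2},\qquad L:=\log H^{\otimes n}-\log\sigma_n,\qquad\omega:=\sigma_ne^{-2\ep|L-r|/t}.
\]
The observable $L$ commutes with $\sigma_n$. In the state $\sigma_n$ it is a sum of $n$ i.i.d.\
variables, which are not constant because $H$ is not proportional to $\sigma$. Thus
$\Tr\omega\lesssim n^{-1/2}$, by Lemma \ref{lem:BE}(i). Moreover,
$\omega^{-t/2}\sigma_n^{t/2}=e^{\ep|L-r|}$, and \eqref{shift} gives
\[
e^{\pm\ep(L-r)}K[f]\tau^\gamma=(H^{\pm\ep})^{\otimes n}K[f_{\mp\ep}]\tau^{\gamma\mp\ep}.
\]
We write $e^{\ep|L-r|}=\{L>r\}e^{\ep(L-r)}+\{L\le r\}e^{-\ep(L-r)}$ and apply \eqref{key2} to both
terms. This yields
\[
\big\|e^{\ep|L-r|}K[f]\tau^\gamma\big\|_{1/\gamma}^2\lesssim n^{-q/2}e^{j\delta_0/2}.
\]
Together with \eqref{split} and \eqref{dom}, it shows that every balanced codeword $\ux_k$ satisfies
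\[
\Tr W_{\ux_k}D_k\lesssim e^{n\phi(s)-sr}\big\{n^{-1/2}+n^{-q/2}(e^r\Tr\omega D_k)^t\big\}.
\]
By concavity,
$M^{-1}\sum_k(e^r\Tr\omega D_k)^t\le(e^r\Tr\omega/M)^t\lesssim n^{t(q-1)/2}=n^{(q-1)/2}$. The balanced
codewords therefore contribute
\[
\lesssim e^{n\phi(s)-sr}n^{-1/2}\le n^{-\kappa(q,1)}e^{-n\,sc(R)} .
\]
This completes the proof of the upper bound in \eqref{main}.\hfill$\Box$

\subsection{From tests to codes}\label{sec:round}

The next statement concerns a single use of an arbitrary channel.

\begin{theorem}\label{thm:round}
Let $P$ be a finitely supported distribution, and let $T_x$ be tests with
$\overline T:=\sum_xP(x)T_x\le I/M$. Then there is a code of size $M$ with success probability at
least
\[
\frac{1-e^{-2}}2\sum_xP(x)\Tr W_xT_x .
\]
\end{theorem}
\begin{proof}
We may assume that $M\ge2$. Put
\[
N_x:=(1-1/M)(I-\overline T)^{-1}(I-T_x).
\]
The operator $(1-1/M)(I-\overline T)^{-1}$ is a contraction. Hence
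$N_x^*N_x\le(I-T_x)^2\le I-T_x$. Moreover, $\sum_xP(x)N_x=(1-1/M)I$.

Draw $x_1,\dots,x_M$ independently from $P$. Let $Y_1:=I$, $Y_{k+1}:=N_{x_k}Y_k$ and
$D_k:=Y_k^*T_{x_k}Y_k$. Then $D_k\le Y_k^*Y_k-Y_{k+1}^*Y_{k+1}$, so $\sum_kD_k\le I$. Completing the
$D_k$ to a POVM cannot decrease the success probability. The operator $Y_k$ is independent of $x_k$
and has mean $(1-1/M)^{k-1}I$. By the convexity of the squared norm,
\[
\Ex\Tr W_{x_k}D_k=\Ex\big\|T_{x_k}^{1/2}Y_kW_{x_k}^{1/2}\big\|_2^2\ge
(1-1/M)^{2(k-1)}\sum_xP(x)\Tr W_xT_x .
\]
Finally,
\[
\frac1M\sum_{k=1}^M(1-1/M)^{2(k-1)}=\frac{1-(1-1/M)^{2M}}{2-1/M}\ge\frac{1-e^{-2}}2 .
\]
Some realization of the code is at least as good as the average.
\end{proof}

\begin{rem}
The supremum of $\sum_xP(x)\Tr W_xT_x$ under these constraints is the meta-converse, which also
bounds the success probability with non-signalling assistance; see \cite{FSS,OB}. For finite
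alphabets, Theorem \ref{thm:main} therefore holds for such assisted codes too. For classical
channels, Barman and Fawzi \cite{BF} attained the meta-converse within the factor $1-1/e$. The
multiplicative bound of Fawzi, Seif and Szil\'agyi \cite{FSS} for classical-quantum channels loses a
factor logarithmic in the size of the channel, which grows with $n$. The idea of averaging the
amplitudes of a sequential decoder appears in Giovannetti, Lloyd and Maccone \cite{GLM}. The factor
$(I-\overline T)^{-1}$ above makes the average a scalar. Dimension-free estimates for related norms
of independent copies were obtained by Junge and Parcet \cite{JP}.
\end{rem}

\subsection{Achievability}\label{sec:ach}

Let $P$ be $R$-optimal. In this subsection $q:=q(P)$, $g:=g(P)$, and $\ux\sim P^{\otimes n}$. On
$\mathbb C^{\supp P}\otimes\hil$ consider the lifted pair of states
\[
\bigoplus_xP(x)\tau_x\qquad\text{and}\qquad\bigoplus_xP(x)\sigma .
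\]
They commute if and only if $q=0$. Their variable $\Lambda$ is the $P$-mixture of the $\Lambda_x$, so
it has mean $R$, and it has positive variance by Lemma \ref{lem:opt}(ii). For $n$ copies of this
pair,
\[
K[h]=\bigoplus_\ux K_\ux,\qquad\rho=\bigoplus_\ux P^{\otimes n}(\ux)\rho_\ux,\qquad
\rho_\ux:=e^{-n\phi(s)}W_\ux ,
\]
by \eqref{fourier} and \eqref{untilt}. Let $|r-nR|\le\sqrt n$. The test of Proposition
\ref{prop:lower} is block diagonal, and its blocks satisfy
\begin{align}\label{blocks}
T_\ux\le Cn^{q/2}K_\ux K_\ux^*,\qquad\Ex\Tr\rho_\ux T_\ux\gtrsim e^{-sr}n^{-1/2}.
\end{align}
We claim that there are tests $T'_\ux$ and a constant $C_1$ such that
\begin{align}\label{claim}
\Ex\,T'_\ux\le C_1e^{-r}n^{(q+g-1)/2}I,\qquad\Ex\Tr\rho_\ux T'_\ux\gtrsim e^{-sr}n^{-1/2}.
\end{align}
If $g=1$, then $T'_\ux:=T_\ux$ will do, by Lemma \ref{lem:S}(i).

Let $g=0$, and let $S$ be as in Lemma \ref{lem:S}. For a constant $\theta>0$ put
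\[
\Pi:=\{S\le\theta e^{-r}n^{-1/2}\},\qquad T'_\ux:=\Pi T_\ux\Pi,\qquad
T''_\ux:=(I-\Pi)T_\ux(I-\Pi).
\]
The first bound in \eqref{claim} holds with $C_1=C\theta$. For the second, note that
$S(I-\Pi)\le\theta^{-1}e^rn^{1/2}S^2$. By \eqref{blocks} and Lemma \ref{lem:S}(ii),
\[
\Ex\Tr\sigma_nT''_\ux\le Cn^{q/2}\Tr\sigma_nS(I-\Pi)\lesssim\theta^{-1}e^{-r}n^{(q-1)/2}.
\]
We apply the converse bound \eqref{upper} to the lifted pair and the test $\bigoplus_\ux T''_\ux$. It
gives
\[
\Ex\Tr\rho_\ux T''_\ux\lesssim\theta^{-s}e^{-sr}n^{-1/2},
\]
with a constant independent of $\theta$. Since $T_\ux\le2T'_\ux+2T''_\ux$, the second bound in
\eqref{claim} follows from \eqref{blocks} once $\theta$ is fixed large enough.

Now choose $e^r:=C_1Mn^{(q+g-1)/2}$. This is allowed for large $n$, because $r=nR+O(\log n)$. Then
$\Ex\,T'_\ux\le I/M$, and Theorem \ref{thm:round}, applied to $W^{\otimes n}$, yields
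\[
p_n(R)\gtrsim e^{n\phi(s)-sr}n^{-1/2}\asymp n^{-\kappa(q,g)}e^{-n\,sc(R)}.
\]
This completes the proof of Theorem \ref{thm:main}(a).\hfill$\Box$

\subsection{Infinite optimal order}\label{sec:inf}

Assume that the supremum in \eqref{MO} is not attained. By \eqref{arimoto} we have
$p_n(R)\le e^{-n\,sc(R)}$. It remains to identify $sc(R)$ and to prove the lower bound.

Let $\psi_\ep(s):=sR+\ep\log(1-s)$. For small $\ep>0$, the continuous function $\psi_\ep-\phi$ has a
positive supremum, and its upper limits at $0$ and $1$ are non-positive. So it has a maximizer
$s_\ep$, and $s_\ep R-\phi(s_\ep)\to sc(R)$ as $\ep\to0$. Since $sc(R)$ is positive and not attained,
$s_\ep\to1$. Therefore $sc(R)=R-\chi^*_\infty(W)$.

By Lemma \ref{lem:opt}(i), each $s_\ep$ has a $\psi_\ep'(s_\ep)$-optimal distribution on at most
$d^2+2$ letters, and $\psi'_\ep(s_\ep)\le R$. Along a subsequence the letters, their weights, their
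tilted states and the centers all converge, and the limit $\sigma$ of the centers is invertible. We
discard the letters of limiting weight zero, and we keep distinct labels for letters whose limits
coincide. This gives a finite family with
\begin{align}\label{limit}
\sum_xP(x)\tau_x=\sigma,\qquad R_0:=\sum_xP(x)D(\tau_x\|\sigma)\le R,\qquad
W_x\ge e^{\chi^*_\infty(W)}\sigma^{1/2}\tau_x^0\sigma^{1/2}.
\end{align}
To get the last relation, fix $\beta>0$ and use $\tau^{1-s_\ep}\ge\tau^\beta$ in \eqref{untilt},
which holds for small $\ep$. Then let $\ep\to0$, and finally $\beta\to0$.

Let $r:=nR_0$, and let $\Lambda$ belong to $n$ copies of the lifted pair of this family. It is an
i.i.d.\ sum with mean $r$. We choose a smooth, compactly supported $h\ge0$, possibly depending on
$n$, such that
\begin{align}\label{hn}
\|\hat h\|_1\le C,\qquad\|\widehat{h_{1/2}}\|_1\le C,\qquad\Ex\,h_{1/2}(\Lambda-r)\gtrsim1 .
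\end{align}
If $\Lambda$ is constant, any fixed $h$ with $h(0)=1$ will do. Otherwise let
$h(y):=e^{y/2}\varphi(y/\sqrt n)$, where $\varphi\ge0$ is smooth, non-zero and supported in
$[-1,0]$. Then $\|\widehat{h_{1/2}}\|_1=\|\hat\varphi\|_1$. The function $h$ is the product of
$h_{1/2}$ and the fixed Schwartz function $(1-\vartheta(y))e^{y/2}$, so $\|\hat h\|_1$ is bounded as
well. The third bound in \eqref{hn} follows from the central limit theorem.

Put $T_\ux:=C^{-2}M^{-1}e^rK_\ux K_\ux^*$. These are tests by \eqref{fourier}, since $e^r\le M$, and
$\Ex\,T_\ux\le I/M$ by Lemma \ref{lem:S}(i). By \eqref{limit}, \eqref{shift} and the Cauchy--Schwarz
inequality,
\[
C^2Me^{-n\chi^*_\infty(W)}\Tr W_\ux T_\ux\ge
\big\|\tau_\ux^0K_\ux[h_{1/2}]\tau_\ux^{1/2}\big\|_2^2\ge\big(\Tr\tau_\ux K_\ux[h_{1/2}]\big)^2 .
\]
By Jensen's inequality and \eqref{moments}, the mean of the right side is at least
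$(\Ex\,h_{1/2}(\Lambda-r))^2\gtrsim1$. Theorem \ref{thm:round} now gives
$p_n(R)\gtrsim e^{n\chi^*_\infty(W)}/M$, which proves Theorem \ref{thm:main}(b).\hfill$\Box$

\section{Applications}\label{sec:app}

\subsection{Channels that are regular at all rates}

Together with Theorem \ref{thm:main}(b), the following gives the exact order of $p_n(R)$ at every
rate above capacity for three classes of channels.

\begin{cor}
Let $R>\chi(W)$, and let the supremum in \eqref{MO} be attained at $\alpha$. Then
$p_n(R)\asymp n^{-\kappa}e^{-n\,sc(R)}$ in each of the following cases.

(i) All states in the closure of $\{W_x\}$ are invertible. Here $\kappa=1/(2\alpha)$ if $q_*=0$, and
$\kappa=1/2$ otherwise.

(ii) All $W_x$ are pure. Here $\kappa=1-1/(2\alpha)$.

(iii) $\X=\{0,1\}$. Here $\kappa=\kappa(q_*,g_*)$, and for a suitable center, $q_*=0$ if and only if
$W_0$ and $W_1$ commute.
\end{cor}
\begin{proof}
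(i) A singular family of invertible states consists of a single state. So $g(P)=1$ would force
$\tau_x=\sigma$ on $\supp P$, and hence $R=0$. Thus $g(P)=g_*=0$ for every $R$-optimal $P$.

(ii) The $\tau_x$ are pure, so $\tau_x=\tau_x^0$ and $g_*=1$. A pure $\tau_x$ that commutes with
$\sigma$ has $\Var\Lambda_x=0$. So $q_*=1$, by Lemma \ref{lem:opt}(ii).

(iii) As $R>0$, every $R$-optimal $P$ uses both letters, so $R$ is regular. If $q_*=0$, then
$\tau_0$ commutes with $\sigma=P(0)\tau_0+P(1)\tau_1$, and hence with $\tau_1$. By \eqref{untilt},
$W_0$ and $W_1$ commute. Conversely, if they commute, we dephase a center in a common eigenbasis. By
the monotonicity of $D^*_\alpha$ \cite{Beigi} the result is again a center, and it has $q_*=0$.
\end{proof}

For example, the binary symmetric channel has $\kappa=1/(2\alpha)$. If one of its two output states
is rotated by an arbitrarily small angle, so that they no longer commute, then $\kappa=1/2$.

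\subsection{State discrimination}

The estimates of Section \ref{sec:lr} also give the prefactor for the strong converse exponent of
hypothesis testing \cite{MO3}. The commuting case is classical; see \cite{CN}.

\begin{cor}
Let $\varrho$ and $\sigma$ be states, with $\sigma$ invertible, and let $R>D(\varrho\|\sigma)$.
Suppose that $\frac{\alpha-1}\alpha\{R-D^*_\alpha(\varrho\|\sigma)\}$ attains its supremum $E$ over
$(1,\infty)$ at $\alpha$. Then
\[
\max\big\{\Tr\varrho^{\otimes n}T:\ 0\le T\le I,\ \Tr\sigma^{\otimes n}T\le e^{-nR}\big\}\asymp
\begin{cases}n^{-1/(2\alpha)}e^{-nE},&\varrho\sigma=\sigma\varrho,\\
n^{-1/2}e^{-nE},&\varrho\sigma\ne\sigma\varrho.\end{cases}
\]
\end{cor}
\begin{proof}
Let all $\tau_i$ equal the state proportional to $(\sigma^{-s/2}\varrho\sigma^{-s/2})^\alpha$, so
that $\varrho^{\otimes n}=e^{n(sR-E)}\rho$. The derivative computed in Lemma \ref{lem:exp} gives
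$D(\tau_1\|\sigma)=R$. In particular $\tau_1\ne\varrho$, and so $\Var\Lambda>0$, as in Lemma
\ref{lem:opt}(ii). The upper bound is then \eqref{upper}. By \eqref{shift}, \eqref{moments} and Lemma
\ref{lem:BE}(i), the test of Proposition \ref{prop:lower} satisfies
\[
\Tr\sigma_nT\le Cn^{q/2}e^{-r}\,\Ex|h_{1/2}(\Lambda-r)|^2\le C'e^{-r}n^{(q-1)/2}.
\]
Choosing $r$ so that the right side equals $e^{-nR}$ gives the lower bound.
\end{proof}

\end{document}
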